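\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\bn}{\mathbf n}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\uc}{\underline c}
\newcommand{\dn}{\underline\partial_{\mathbf n}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the quantitative Hopf lemma]{A short proof of the quantitative Hopf lemma for integro-differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an elliptic integro-differential operator of Waldenfels type with bounded measurable coefficients, and let $\inf c>0$. Klimsiak and Komorowski showed by probabilistic methods that a subsolution of $-Au+cu=0$ satisfies $\partial_{\bn}u(\hat x)>a\,u(\hat x)$ at a boundary maximum point $\hat x$, with $a>0$ independent of $u$. We prove this by comparing $u$ directly with a Gaussian. Beyond calculus, only Morrey's inequality and two of its standard consequences are needed. The resulting constant is explicit, and it involves neither the ellipticity constant nor $\sup c$.
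\end{abstract}

\maketitle

\section{Introduction}

The Hopf lemma says that a non-constant subsolution of an elliptic equation reaches a non-negative boundary maximum with non-zero slope. To be specific, let
\begin{equation}\label{L}
Lu(x):=\frac12\sum_{i,j=1}^d q_{i,j}(x)\partial^2_{x_ix_j}u(x)+\sum_{i=1}^d b_i(x)\partial_{x_i}u(x)
\end{equation}
be uniformly elliptic with bounded coefficients, and let $c\ge0$ be bounded. If a non-constant $u$ satisfies $Lu\ge cu$ in a smooth bounded domain $D$ and has a non-negative maximum at $\hat x\in\partial D$, then the outward normal derivative $\partial_{\bn}u(\hat x)$ is positive, see \cite{Hopf}. When $\uc:=\inf_Dc>0$, Komorowski and Bobrowski \cite{KB} sharpened this to
\begin{equation}\label{qh}
\partial_{\bn}u(\hat x)>a\,u(\hat x),
\end{equation}
with one constant $a>0$ serving for all subsolutions.

Klimsiak and Komorowski \cite{KK} extended \eqref{qh} to the operators $A=L+S$, where
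\begin{equation}\label{S}
Su(x):=\int_{\R^d}\left(u(x+y)-u(x)-\frac{y\cdot\nabla u(x)}{1+|y|^2}\right)N(x,dy)
\end{equation}
and $N$ is a measurable L\'evy kernel. The maximum must now also take into account the set
\[
\mathcal S(D):=\bigcup_{x\in D}\big(x+\operatorname{supp}N(x,\cdot)\big).
\]
Our aim is a short proof of their theorem, \cite[Theorems 1.1 and 3.5]{KK}, in the following slightly stronger form. The precise formulation is Theorem \ref{main}.

\begin{theorem}\label{informal}
Let $\uc>0$ and let the domain $D$ satisfy the uniform interior ball condition with radius $r_D\le1$. Let $u$ be a subsolution of $(-A+c)u=0$, not identically zero in $D$, whose maximum over $\mathcal S(D)\cup\overline D$ is attained at $\hat x\in\partial D$. Then \eqref{qh} holds with
\[
a=\frac{\uc\,r_D}{3(\uc+M_A)},
\]
where $M_A$ is the bound on the coefficients defined in \eqref{MA}.
\end{theorem}

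We now compare our argument with earlier ones. The proof in \cite{KK} starts from a strong Markov solution of the martingale problem for $A$. Krylov's estimate yields a Feynman--Kac formula for Sobolev functions, which bounds $u(\hat x)-u$ from below in terms of a gauge function. That function is estimated inside $D$ by means of exit times. The interior bound is then carried across an annulus to $\partial D$ by a barrier. The paper \cite{KB} and the sequel \cite{KK2}, which also admits degenerate operators, are probabilistic as well. Analytic proofs of qualitative statements are given by Huang, Duan and Wu \cite{HDW}, for $C^2$ subsolutions and continuous coefficients, and by Ciomaga \cite{Cio}, for viscosity subsolutions.

The simplification comes from the observation that no interior bound is needed. If $M:=u(\hat x)>0$, then $(c-A)(M-u)\ge\uc M$. This positive source term absorbs the error made by a small multiple of a fixed Gaussian on a \emph{whole} interior ball. The barrier therefore need not be a subsolution, and ellipticity plays no role. Ellipticity enters only in the case $M=0$, where \eqref{qh} is the ordinary Hopf lemma. That case follows from the same inequality, \eqref{key} below, with a steeper Gaussian.

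The two tools we use are known in substance, and we prove both. Lemma \ref{bony} is a form of Bony's maximum principle \cite{Bony}; see \cite{GL} and \cite[Theorem 3.3]{KK} for non-local versions. Its proof is the familiar perturbation by linear functions associated with Aleksandrov, Bony and Jensen \cite{Jen}. The Gaussian barrier is Hopf's, and the use of convexity to bound its non-local part, as in Lemma \ref{gauss}, appears in \cite[Section 2.2]{Cio}.

Section \ref{sec2} fixes the setting and Section \ref{sec3} states the results. The two lemmas are proved in Section \ref{sec4} and the theorems in Section \ref{sec5}. We do not treat the further estimates of \cite{KK} that involve the Green function, the resolvent or the principal eigenfunction.

\section{Preliminaries}\label{sec2}

\subsection{Notation and hypotheses}

Throughout, $D\subset\R^d$ is a domain, that is, an open connected set. It need not be bounded. We write $B(z,r)$ for an open ball and $|E|$ for the Lebesgue measure of $E$. Our standing hypotheses are those of \cite{KK}.
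\begin{itemize}
\item[A1)] The symmetric matrix $\bQ=[q_{i,j}]$ and the vector $b=(b_i)$ are bounded Borel functions on $\R^d$. For each compact $K\subset\R^d$ there is $\gamma_K>0$ with $\bQ\ge\gamma_KI$ on $K$.
\item[A2)] $N$ is a Borel kernel and $N_*:=\sup_x\int_{\R^d}\min\{1,|y|^2\}N(x,dy)<\infty$.
\item[A3)] $c$ is a bounded, non-negative Borel function on $D$.
\end{itemize}
Put
\begin{equation}\label{MA}
M_A:=\sum_{i,j}\|q_{i,j}\|_\infty+\sum_i\|b_i\|_\infty+N_*.
\end{equation}

\subsection{Sobolev functions and subsolutions}

Let $p>d$ and $f\in W^{2,p}_{\rm loc}(D)\cap C_b(\R^d)$. By Morrey's inequality \cite[Section 5.6.2]{Evans}, $f\in C^1(D)$, and for every closed cube $K\subset D$
\[
\operatorname{diam}\nabla f(K)\le C(d,p)\,|K|^{1/d-1/p}\|\nabla^2f\|_{L^p(K)}.
\]
We use two classical consequences.
\begin{itemize}
\item[F1)] $\nabla f$ is differentiable a.e.\ in $D$, and its derivative agrees a.e.\ with the weak Hessian, see \cite[Section 5.8.3]{Evans}.
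\item[F2)] $\nabla f$ maps null subsets of $D$ to null sets, see \cite{MM}.
\end{itemize}
To check F2), write an open set $U$ with compact closure in $D$ as a union of non-overlapping closed cubes $K_i$. By H\"older's inequality,
\[
|\nabla f(U)|\le C\sum_i|K_i|^{1-d/p}\|\nabla^2f\|^d_{L^p(K_i)}\le C|U|^{1-d/p}\|\nabla^2f\|^d_{L^p(U)}.
\]
Locally, a null set is contained in such sets $U$ of arbitrarily small measure.

At a point $x\in D$ where $\nabla f$ is differentiable, $f$ has a second-order Taylor expansion. The integrand in \eqref{S} is then $O(\min\{1,|y|^2\})$, so \eqref{L} and \eqref{S} define $Af(x)$ in the classical sense. For $f\in C_c^\infty(\R^d)$ this bound is uniform in $x$, and hence $Af$ is bounded.

\begin{definition}
A \emph{subsolution} is a function $u\in W^{2,p}_{\rm loc}(D)\cap C_b(\R^d)$, for some $p>d$, such that $Au\ge cu$ a.e.\ in $D$.
\end{definition}

\subsection{Interior balls}

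\begin{definition}
An \emph{interior ball} at $\hat x\in\partial D$ is a ball $B(z,r)\subset D$ with $|\hat x-z|=r$. Its \emph{normal} is $\bn:=(\hat x-z)/r$, and the corresponding \emph{lower normal derivative} is
\[
\dn u(\hat x):=\liminf_{h\to0+}\frac{u(\hat x)-u(\hat x-h\bn)}{h}.
\]
The \emph{uniform interior ball condition} with radius $r_D\le1$ means that every boundary point has an interior ball of radius $r_D$.
\end{definition}

Shrinking an interior ball towards $\hat x$ does not change its normal, so it is enough to consider radii $r\le1$.

\section{The maximum principle and the quantitative Hopf lemma}\label{sec3}

We begin with the qualitative result, which covers the case of a zero maximum.

\begin{theorem}[Strong maximum principle and Hopf lemma]\label{smp}
Let $u$ be a subsolution and $M\ge0$. Assume that $u\le M$ on $\mathcal S(D)\cup\overline D$ and $u\not\equiv M$ in $D$. Then $u<M$ in $D$. If $u(\hat x)=M$ at some $\hat x\in\partial D$ and $\bn$ is the normal of an interior ball at $\hat x$, then $\dn u(\hat x)>0$.
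\end{theorem}

This is proved in Section \ref{pf-smp}.

\begin{theorem}[Quantitative Hopf lemma]\label{main}
Assume that $\uc>0$. Let $u$ be a subsolution, $u\not\equiv0$ in $D$, whose maximum over $\mathcal S(D)\cup\overline D$ is attained at $\hat x\in\partial D$. If $\bn$ is the normal of an interior ball at $\hat x$ of radius $r\le1$, then
\begin{equation}\label{est}
\dn u(\hat x)>\frac{\uc\,r}{3(\uc+M_A)}\,u(\hat x).
\end{equation}
\end{theorem}

This is proved in Section \ref{pf-main}. The choice $r=r_D$ gives Theorem \ref{informal}, and with it \cite[Theorems 1.1 and 3.5]{KK}. The condition $u\not\equiv0$ has to refer to $D$, since both sides of \eqref{est} vanish when $u\equiv0$ there.

\begin{remark}
At a point of a $C^1$ boundary all interior balls have the same normal. In general there may be several normals. The statement of \cite[Theorem 3.5]{KK} does not specify one, and its proof uses the normal of a suitably chosen ball. Theorem \ref{main} covers every normal, with a constant that depends on the radius of its ball. The following example, which is not used later, shows that this dependence cannot be removed, even for a fixed domain with the uniform interior ball condition.

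Let $d=2$, $A=\Delta$, $c=1$ and $l_k=4^{-k}$ for $k\ge1$. Let $D$ be the disc $B(0,4)$ with the origin and the segments $[2l_k,4l_k]\times\{\pm l_k^3\}$ removed. Since $l_k^3<l_k^2/2$, the origin and each point of an upper segment are touched from above by a unit disc contained in $D$. The lower segments are symmetric, so $D$ satisfies the uniform condition. For $l=l_k$ put
\[
u(x)=\phi\Big(\frac{x_1}{l}-3\Big)\min\left\{\frac{\cosh(3x_2/l)}{\cosh(3l^2)},\,e^{3l^2-3|x_2|/l}\right\},\qquad\phi(s)=(1-s^2)_+^3.
\]
Then $u\in C^2(D)\cap C_b(\R^2)$, and $\phi''\ge-6\phi$ gives $\Delta u\ge3l^{-2}u\ge u$ in $D$. The maximum of $u$ is $1$, attained at $\hat x=(3l,l^3)$. The small disc $B((3l,0),l^3)$ is an interior ball at $\hat x$. For its normal, $\dn u(\hat x)=(3/l)\tanh(3l^2)\le9l$, which tends to $0$ as $k\to\infty$.
\end{remark}

\section{Two auxiliary results}\label{sec4}

\subsection{A maximum principle for strict inequalities}

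\begin{lemma}\label{bony}
Let $v\in W^{2,p}_{\rm loc}(D)\cap C_b(\R^d)$ with $p>d$, and let $V:=\{v>0\}$ be a bounded subset of $D$. If $Av\ge\delta$ a.e.\ in $V$ for a constant $\delta>0$, then $V$ is empty.
\end{lemma}

\begin{proof}
Suppose that $m:=\sup v>0$. By F1) there is a null set $Z\subset V$ such that at every point of $V\setminus Z$ the gradient $\nabla v$ is differentiable and $Av\ge\delta$. Fix $\ell\in C_c^\infty(\R^d;\R^d)$ with $\ell(x)=x$ on $V$. By F2) we can choose $\xi\notin\nabla v(Z)$ so small that
\[
\|\xi\cdot\ell\|_\infty<m/2\qquad\text{and}\qquad\|A(\xi\cdot\ell)\|_\infty<\delta.
\]
The function $w:=v-\xi\cdot\ell$ exceeds $m/2$ somewhere and is less than $m/2$ outside the bounded set $V$. So it attains its maximum over $\R^d$ at some $x\in V$. There $\nabla w(x)=0$, that is, $\nabla v(x)=\xi$, and therefore $x\notin Z$. Thus $\nabla^2w(x)$ exists and is non-positive definite. Since also $w(x+y)\le w(x)$ for all $y$, formulas \eqref{L} and \eqref{S} give $Aw(x)\le0$. But $Aw(x)\ge\delta-A(\xi\cdot\ell)(x)>0$, a contradiction.
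\end{proof}

\subsection{A lower bound for the Gaussian}

\begin{lemma}\label{gauss}
Let $z\in\R^d$, $\beta\ge1$, $g(x):=e^{-\beta|x-z|^2}$ and $\gamma:=\gamma_{\overline B(z,1)}$. Then
\[
Ag(x)\ge2\beta g(x)\big(\beta\gamma|x-z|^2-M_A\big),\qquad x\in B(z,1).
\]
\end{lemma}

\begin{proof}
From $e^t\ge1+t$ we get $g(x+y)\ge(1-\beta|y|^2)g(x)+y\cdot\nabla g(x)$. The left side is positive, so the inequality remains true when the right side is divided by $1+|y|^2$. After rearranging, this reads
\[
g(x+y)-g(x)-\frac{y\cdot\nabla g(x)}{1+|y|^2}\ge-(1+\beta)g(x)\frac{|y|^2}{1+|y|^2}.
\]
Hence $Sg\ge-2\beta N_*g$. It remains to add
\[
Lg(x)=2\beta g(x)\Big(\beta\,(x-z)\cdot\bQ(x)(x-z)-\tfrac12\operatorname{Tr}\bQ(x)-b(x)\cdot(x-z)\Big).\qedhere
\]
\end{proof}

\begin{remark}
The proof of the barrier estimate \cite[Lemma 8.1]{KK} uses that the second moment of $N(x,\cdot)$ over $B(0,\rho)$ tends to $0$ with $\rho$, locally uniformly in $x$. This does not follow from A2), as the kernel $N(x,\cdot)=|x|^{-2}\delta_x$, $N(0,\cdot)=0$, shows. Lemma \ref{gauss} needs no such property.
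\end{remark}

\section{Proofs of the main results}\label{sec5}

\subsection{The comparison}\label{comp}

Let $u$ be a subsolution with $u\le M$ on $\mathcal S(D)\cup\overline D$. Replacing $u$ by $\min\{u,M\}$ changes neither $u$ on $\overline D$ nor $Au$ in $D$. So we may assume that $u\le M$ on $\R^d$.

Take a ball $B=B(z,r)\subset D$ with $r\le1$, and numbers $\eps>0$, $\beta\ge1$. With $g$ and $\gamma$ as in Lemma \ref{gauss}, put
\[
v:=u-M+\eps\big(g-e^{-\beta r^2}\big),\qquad V:=\{v>0\}.
\]
Then $V\subset B$, and $u>M-\eps g$ on $V$. Since $Av\ge cu+\eps Ag$ a.e.\ in $D$, Lemma \ref{gauss} gives
\begin{equation}\label{key}
Av\ge c\,(M-\eps g)+2\eps\beta g\,\big(\beta\gamma|x-z|^2-M_A\big)\qquad\text{a.e.\ in }V.
\end{equation}
In each proof below we choose $\eps$ and $\beta$ so that the right side is at least a positive constant on $V$. Lemma \ref{bony} then shows that $V$ is empty, that is, $M-u\ge\eps(g-e^{-\beta r^2})$. Consequently,
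\begin{equation}\label{concl}
u<M\ \text{ in }B\qquad\text{and}\qquad\dn u(\hat x)\ge2\eps\beta re^{-\beta r^2},
\end{equation}
the latter whenever $B$ is an interior ball at $\hat x$ with normal $\bn$ and $u(\hat x)=M$.

\subsection{Proof of Theorem \ref{smp}}\label{pf-smp}

Let $B$ be as above and suppose that $u(z)<M$. Choose $\eps>0$ with $u\le M-\eps$ on $B(z,\eps)$. Since $g\le1$, we have $|x-z|\ge\eps$ on $V$. As $cM\ge0$, the right side of \eqref{key} is at least
\[
\eps g\,\big[2\beta(\beta\gamma\eps^2-M_A)-\|c\|_\infty\big]\ge\eps e^{-\beta}\qquad\text{on }V,
\]
once $\beta$ is so large that the bracket is at least $1$. Thus \eqref{concl} holds for every such ball whose centre lies in $U:=\{x\in D:u(x)<M\}$.

The set $U$ is open and non-empty. It is also closed in $D$. Indeed, given $x\in D\cap\overline U$, take $r\le1$ with $B(x,2r)\subset D$ and $z\in U\cap B(x,r)$; then $x\in B(z,r)\subset U$ by \eqref{concl}. Hence $U=D$. In particular, \eqref{concl} applies to an interior ball at $\hat x$ and gives $\dn u(\hat x)>0$. \qed

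\subsection{Proof of Theorem \ref{main}}\label{pf-main}

Put $M:=u(\hat x)$. If $M<0$, then \eqref{est} holds because $\dn u(\hat x)\ge0$. If $M=0$, it follows from Theorem \ref{smp}. If $M>0$, apply Section \ref{comp} to the given interior ball, with
\[
\beta=1,\qquad\eps=\frac{\uc M}{2(\uc+M_A)}.
\]
Since $0<g\le1$ and $\eps<M$, the right side of \eqref{key} is at least
\[
\uc\,(M-\eps)-2\eps M_A=\uc\,\eps>0.
\]
Therefore \eqref{concl} holds, and
\[
\dn u(\hat x)\ge2\eps re^{-r^2}\ge\frac{\uc\,r}{e(\uc+M_A)}\,M>\frac{\uc\,r}{3(\uc+M_A)}\,M.
\]
This is \eqref{est}. \qed

\end{document}
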